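\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\AEnt}{\overline{\Gamma^*_n}}
\newcommand{\MixL}{\widetilde\Gamma^{\mathrm{MixL}}}
\newcommand{\Abl}{\widetilde\Gamma^{\mathrm{Abl}}}
\newcommand{\Hom}{\widetilde\Gamma^{\mathrm{Hom}}}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Zfour}{\mathbb Z_4}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Ten Variables Separate the Mixed-Linear, Abelian, and Homomorphic Entropy Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coset variables of subgroups of Abelian groups generate the entropy cone
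$\Abl_n$, and those of normal subgroups of arbitrary finite groups generate
the homomorphic cone $\Hom_n$.  Khazaei separated these cones for sixteen
variables, using a group of order $2^{43}$.  He left open whether fewer
variables suffice and whether the mixed-linear cone $\MixL_n$ ever differs
from the Abelian one.  We prove
\[
  \Abl_{10}\subsetneq\Hom_{10}
  \qquad\text{and}\qquad
  \MixL_{9}\subsetneq\Abl_{9}.
\]
The first separation comes from ten normal subgroups of a class-two group of
order $2^{15}$, and the second from nine subgroups of $\Zfour^3$.  In place of
a lattice identity we use the additivity of the doubling map of an Abelian
group.  Seven variables form a Fano configuration on which this additivity can
be tested, and three more certify all the subgroup sums that the test needs.
Every calculation can be checked by hand.
\end{abstract}

\begin{IEEEkeywords}
entropy region, group-characterizable random variables, normal subgroups,
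mixed-linear random variables, Fano configuration, subgroup lattice.
\end{IEEEkeywords}

\section{Introduction}\label{sec:introduction}
The entropy vector of random variables $X_1,\ldots,X_n$ lists the joint
entropies $h(I)=H(X_I)$ of their nonempty subcollections.  The closure $\AEnt$
of the set of entropy vectors is a convex cone, and the linear information
inequalities are the inequalities that hold on it.

Finite groups supply enough examples to fill this cone.  Given subgroups
$G_1,\ldots,G_n$ of a finite group $G$, draw one element of $G$ uniformly and
let $X_i$ be its left coset modulo $G_i$.  Chan and Yeung proved that the
entropy vectors of these group-characterizable (GC) tuples have closed conic
hull $\AEnt$ \cite{ChanYeung}.  Three smaller cones arise from restrictions on
the group or on the subgroups.
\begin{itemize}
\item Subspaces of finite vector spaces, with all finite fields allowed
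together, generate the \emph{mixed-linear} cone $\MixL_n$
\cite{JafariKhazaei}.
\item Subgroups of finite Abelian groups generate the \emph{Abelian} cone
$\Abl_n$.
\item Normal subgroups of finite groups generate the \emph{homomorphic} cone
$\Hom_n$ \cite{Kaboli}.
\end{itemize}
They form a chain
\begin{equation}\label{eq:chain}
  \MixL_n\subseteq\Abl_n\subseteq\Hom_n\subseteq\AEnt .
\end{equation}
Khazaei \cite{Khazaei} proved that the middle inclusion is strict for $n=16$,
with a group of order $2^{43}$.  To our knowledge this is the best bound so
far.  That paper leaves open whether sixteen can be lowered and whether the
first inclusion is ever strict.  Both questions have positive answers.

\begin{theorem}[Main theorem]\label{thm:main}
A group of order $2^{15}$ and nilpotency class two has ten normal subgroups
whose entropy vector is not in $\Abl_{10}$.  Hence
$\Abl_n\subsetneq\Hom_n$ for all $n\ge10$.
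\end{theorem}

\begin{theorem}\label{thm:mixed}
The group $\Zfour^3$ has nine subgroups whose entropy vector is not in
$\MixL_9$.  Hence $\MixL_n\subsetneq\Abl_n$ for all $n\ge9$.
\end{theorem}

The last inclusion in \eqref{eq:chain} is strict for $n\ge4$, because
homomorphic tuples have common informations and therefore satisfy Ingleton's
inequality, while general tuples need not \cite{Kaboli,Hammer}.  Thus all four
cones are distinct from ten variables on.

Let $n_{\rm MA}$ and $n_{\rm AH}$ be the least $n$ for which the first and the
second inclusion, respectively, are strict.  The three restricted cones agree
for $n\le5$; this was deduced in \cite{Khazaei} from the five-variable theorem
of Dougherty, Freiling, and Zeger \cite{DFZfive}.  We obtain
\begin{equation}\label{eq:bounds}
  6\le n_{\rm MA}\le9,\qquad 6\le n_{\rm AH}\le10 .
\end{equation}
Only the upper bounds are new, and we do not determine either number exactly.

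The algebraic background is J\'onsson's question whether every lattice of
normal subgroups embeds in the subgroup lattice of an Abelian group.  Kiss and
P\'alfy answered it negatively with the free three-generator group of exponent
four with central squares \cite{KissPalfy}.  P\'alfy and Szab\'o then found a
lattice identity that separates the two classes \cite{PalfySzabo}.  Khazaei's
proof lifts the dual of that identity to entropies, with eight variables for
its arguments and eight for its joins.  We return to the smaller setting of
Kiss and P\'alfy: the noncommutative part of our example is a quotient of
their group.  Non-embeddability of a lattice does not by itself separate
entropy cones, since an entropy vector records only the orders of
intersections and need only be approximated.  Most of our work goes into
bridging that gap with few variables.

Theorem~\ref{thm:mixed} belongs to the study of characteristic-dependent rank
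inequalities.  The Fano and non-Fano configurations distinguish characteristic
two from odd characteristic \cite{BKL,DFZchar}, and Hutchinson and Cz\'edli
showed that identities of submodule lattices detect divisibility conditions in
the ring of scalars \cite{HutchinsonCzedli}.  The closest entropic result is
due to Song and Cao \cite{SongCao}.  Working through ranks of classical codes,
they show that the stabilizer entropy cones of $\mathbb Z_d$ qudits lie in
those of $\mathbb Z_{d'}$ qudits, for all numbers of parties, exactly when $d$
divides $d'$.  In particular no single squarefree modulus can imitate
$\Zfour$; they separate the moduli $12$ and $6$ with fourteen parties.
Theorem~\ref{thm:mixed} excludes all primes at once with nine variables.

Our obstruction rests on a familiar fact: an additive map $\phi$ of
$\Ftwo^3$ that satisfies $y\cdot\phi(y)=0$ at six nonzero points satisfies it
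at the seventh.  Doubling in an Abelian group is additive, whereas squaring in
a class-two group is quadratic and can fail at exactly one point.  To apply
this fact we must recognize six lines of the Fano plane from entropies.  We do
not spend a variable on each line.  Instead we add three variables, and each
\emph{pair} of them certifies two lines through a count of Ingleton type
\cite{Ingleton}.

Section~\ref{sec:lift} shows that a certain list of entropies cannot occur in
the Abelian cone.  Section~\ref{sec:witness} realizes the list by normal
subgroups, and Section~\ref{sec:mixed} proves Theorem~\ref{thm:mixed}.

\section{Entropy Regions Induced by Groups}\label{sec:regions}
Logarithms are to base two, and $\Zfour=\mathbb Z/4\mathbb Z$.  Let $\Omega$
be a set of $n$ labels.  For subgroups $(G_z)_{z\in\Omega}$ of a finite group
$G$ and $I\subseteq\Omega$, write $G_I=\bigcap_{z\in I}G_z$, so that
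$G_\varnothing=G$.  The associated entropy vector is $h(I)=\log|G:G_I|$.  Each
restricted cone in \eqref{eq:chain} is the closed conic hull of these vectors
over the corresponding class.

It is convenient to describe a vector $h$ by its \emph{profile}
\[
  g(I)=h(\Omega)-h(I),\qquad I\subseteq\Omega,
\]
where $h(\varnothing)=0$.  For a GC tuple with $G_\Omega$ trivial,
$g(I)=\log|G_I|$.

\begin{lemma}\label{lem:approx}
Let $h\in\Abl_n$ have profile $g$.  There are finite Abelian groups $A^{(r)}$,
subgroups $A^{(r)}_z$, and numbers $c_r>0$ such that
\[
  \lim_{r\to\infty}c_r^{-1}\log\bigl|A^{(r)}_I\bigr|=g(I)
  \qquad(I\subseteq\Omega).
\]
If $h\in\MixL_n$, the groups can be taken of squarefree exponent.
\end{lemma}
\begin{proof}
Approximate $h$ by nonnegative rational combinations of entropy vectors of the
class.  After denominators are cleared, each combination is the entropy vector
of a direct product.  Factoring out the intersection of all $n$ subgroups
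leaves that vector unchanged.  Quotients of products of finite vector spaces
have squarefree exponent.
\end{proof}

Each class is closed under deleting a variable and under adjoining a constant
one.  A separation for $n$ variables therefore persists for all larger $n$.

\section{From Doubling to an Entropy Obstruction}\label{sec:lift}
We first prove two laws for subgroups of an Abelian group.  We then transfer
them to the limits in Lemma~\ref{lem:approx} and apply them to a ten-variable
profile.

\subsection{The quadrangle and two subgroup laws}
Let $\cP$ consist of the seven \emph{points}
\begin{gather*}
 q_1=100,\quad q_2=010,\quad q_3=001,\quad q_4=111,\\
 p_1=011,\quad p_2=101,\quad p_3=110
\end{gather*}
of $\Ftwo^3$.  A set of points is \emph{independent} if it is linearly
independent over $\Ftwo$.  The six \emph{edges} $ij\subset\{1,2,3,4\}$ fall
into three matchings,
\[
 E_1=\{14,23\},\quad E_2=\{24,13\},\quad E_3=\{34,12\}.
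\]
For $ij\in E_m$ put $\ell_{ij}=\{q_i,q_j,p_m\}$.  These six sets and
$\{p_1,p_2,p_3\}$ are the lines of the Fano plane.

For a quadruple $Y=(Y_1,\ldots,Y_4)$ of subgroups of a finite Abelian group,
put $Y_{ij}=Y_i\cap Y_j$ and
\[
 C_m(Y)=\sum_{ij\in E_m}Y_{ij},\qquad
 D_m(Y)=\bigcap_{ij\in E_m}(Y_i+Y_j).
\]
Write $2U=\{2u:u\in U\}$.  As in \cite{Khazaei}, we measure the failure of
$U\le U'$ by $\rho(U,U')=\log|U:U\cap U'|$.

The first law is the standard computation behind the Fano and non-Fano
configurations.

\begin{lemma}[Fano law]\label{lem:fano}
With $C_m=C_m(Y)$,
\begin{align}
 C_2\cap C_3&\le C_1+2Y_{12},\label{eq:fano1}\\
 2\bigl(Y_{12}\cap(C_2+Y_{34})\bigr)&\le C_1+(C_2\cap C_3).\label{eq:fano2}
\end{align}
\end{lemma}
\begin{proof}
Suppose $x=c_{12}+c_{34}=c_{13}+c_{24}$ with $c_{ij}\in Y_{ij}$.  Then
\begin{align*}
 c_{12}-c_{13}&=c_{24}-c_{34}\in Y_{14},\\
 c_{12}-c_{24}&=c_{13}-c_{34}\in Y_{23}.
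\end{align*}
Adding gives $2c_{12}-x\in C_1$.  Every $x\in C_2\cap C_3$ occurs in such an
equation, and so does every $c_{12}\in Y_{12}\cap(C_2+Y_{34})$.
\end{proof}

The second law is the one that our nonabelian example violates.

\begin{lemma}[Doubling law]\label{lem:doubling}
Let $U$ and $Y$ be quadruples of subgroups with $2U_i\le Y_i$ for all $i$, and
put $\rho_m=\rho\bigl(2D_m(U),C_m(Y)\bigr)$.  Then $\rho_1\le\rho_2+\rho_3$.
\end{lemma}
\begin{proof}
Let $F$ be the group of all $u\in U_1\times\cdots\times U_4$ with
$\sum_iu_i=0$.  The homomorphism $\pi_m(u)=2(u_m+u_4)$ maps $F$ onto
$2D_m(U)$.  Hence $F_m=\pi_m^{-1}(C_m(Y))$ has index $2^{\rho_m}$ in $F$, and
it suffices to prove $F_2\cap F_3\le F_1$.

Take $u\in F_2\cap F_3$ and put $z_i=2u_i\in Y_i$.  Then $\sum_iz_i=0$, and
\[
 z_2+z_4=c_{24}+c_{13},\qquad z_3+z_4=c_{34}+c_{12}
\]
for some $c_{ij}\in Y_{ij}$.  These three equations give
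\begin{align*}
 x&:=z_1+c_{12}+c_{13}=z_4-c_{24}-c_{34}\in Y_{14},\\
 x'&:=z_2+c_{12}-c_{24}=z_3+c_{13}-c_{34}\in Y_{23}.
\end{align*}
Since $x'=c_{12}+c_{13}-z_4$, we get $z_1+z_4=x-x'\in C_1(Y)$.
\end{proof}

\subsection{The limit lattice}\label{sec:limit}
Take $h\in\Abl_n$ and a sequence as in Lemma~\ref{lem:approx}.  All limits
below are taken along one fixed nonprincipal ultrafilter, so that bounded
sequences converge.  For sequences $U=(U^{(r)})$ and $U'$ of subgroups of the
groups $A^{(r)}$, put
\[
 d(U)=\lim c_r^{-1}\log|U^{(r)}|,
\]
and write $U\le U'$ if $\lim c_r^{-1}\rho(U^{(r)},U'^{(r)})=0$.  Identify $U$
with $U'$ when $U\le U'\le U$, and call the set of classes $\cL$.

\begin{lemma}[Lifting]\label{lem:lifting}
Termwise sum and intersection make $\cL$ a modular lattice, and termwise
doubling is a well-defined monotone map on it.  Moreover:
\begin{enumerate}
\item[(a)] $d(U+U')=d(U)+d(U')-d(U\cap U')$.
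\item[(b)] If $U\le U'$, then $d(U)\le d(U')$, with equality only if $U=U'$.
\item[(c)] An inclusion between expressions in $+$, $\cap$, and $2$ holds in
$\cL$ if it holds for all subgroups of finite Abelian groups.
\item[(d)] If quadruples in $\cL$ satisfy $2U_i\le Y_i$ for all $i$ and
$2D_m(U)\le C_m(Y)$ for $m=2,3$, then $2D_1(U)\le C_1(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subgroups of a finite Abelian group satisfy
\begin{align*}
 \rho(U,U'')&\le\rho(U,U')+\rho(U',U''),\\
 \rho(U+U',U'')&\le\rho(U,U'')+\rho(U',U''),\\
 \rho(U,U'\cap U'')&\le\rho(U,U')+\rho(U,U''),\\
 \rho(2U,2U')&\le\rho(U,U').
\end{align*}
The first and third follow from multiplicativity of indices.  For the second
and fourth, use $\rho(U,U')=\log|(U+U')/U'|$.  So $\le$ is a partial order on
$\cL$, sum and intersection are its join and meet, and doubling is monotone.
Statements (a) and (c) hold termwise, and (c) includes the modular law.  If
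$U\le U'$, then $d(U')-d(U)$ is the normalized limit of $\rho(U',U)$, which
gives (b).  For (d), represent $Y_i$ by the equivalent sequence $Y_i+2U_i$ and
apply Lemma~\ref{lem:doubling} termwise.
\end{proof}

In particular $2U\le U$ and $2(U+U')=2U+2U'$ in $\cL$.  The given subgroups
define elements $A_I\in\cL$ with $d(A_I)=g(I)$, and $A=A_\varnothing$ is the
top element.

\emph{In $\cL$, juxtaposition denotes intersection.}  Most of our deductions
have the following form: if $U,U'\le X$ and $d(U)+d(U')-d(UU')=d(X)$, then
$X=U+U'$.  We cite such a deduction by its three numbers, as in
``$(4+5-2)$.''

\subsection{Quadrangles in the limit lattice}
Suppose $\cP\subseteq\Omega$, and put $Q_i=A_{q_i}$ and $P_m=A_{p_m}$.  For
$X\in\cL$ write
\[
  X_i=XQ_i,\qquad X_{ij}=XQ_iQ_j,
\]
and form $C_m(X)$ and $D_m(X)$ from the quadruple $(X_i)$.  Call $X$ a
\emph{quadrangle of scale} $\mu$ if $d(XA_I)=\mu(3-|I|)$ for every independent
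$I\subseteq\cP$, including $I=\varnothing$, and $d(XA_{\ell_e})=\mu$ for every
edge $e$.

\begin{lemma}\label{lem:quadrangle}
Let $X$ be a quadrangle of scale $\mu$.
\begin{enumerate}
\item[(a)] $XP_m=C_m(X)$, and $X=X_i+X_j=X_i+XP_m$ for $i\ne j$.  If
$e\notin E_m$, then $X_eP_m=0$ and $X=X_e+XP_m$.
\item[(b)] If $\{a,b,c\}=\{1,2,3\}$ and $e\in E_c$, then
$2X_e\le XP_a+XP_bP_c$.
\item[(c)] If $d(XP_1P_2P_3)=\mu$, then $2X=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $e\in E_m$ we have $d(X_e)=d(X_eP_m)$, so $X_e\le P_m$.  The two summands
of $C_m(X)$ intersect trivially, because any three of the points $q_i$ are
independent.  Thus $d(C_m(X))=2\mu=d(XP_m)$.  The other statements in (a) are
immediate counts.

By symmetry it is enough to prove (b) for $e=12$ and $(a,b,c)=(1,2,3)$.  This
case is \eqref{eq:fano2}, since $C_2(X)+X_{34}=X$.

In (c) we have $XP_bP_c\le P_a$, so (b) gives $2X_e\le X_eP_a=0$.  By (a), $X$
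is the sum of the elements $X_e$.
\end{proof}

\subsection{The ten-variable obstruction}\label{sec:obstruction}
Let $\Omega=\cP\cup\{w,s,t\}$.  We say that a point $y$ \emph{holds} the edge
$e$ if $y\in\ell_e$, and that
\[
 w\text{ holds }E_2\cup E_3,\quad
 s\text{ holds }E_1\cup E_3,\quad
 t\text{ holds }E_1\cup E_2 .
\]
For $I\subseteq\Omega$, let $\kappa(I)$ be the number of edges held by no
member of $I$.  Let $V(I)$ be the space of all $v\in\Ftwo^3$ such that
\begin{equation}\label{eq:V}
\begin{aligned}
 v&\in\langle y\rangle&&\text{for every }y\in I\cap\cP,\\
 v&\in\langle p_1\rangle&&\text{if }s,t\in I,\\
 v&\in\langle p_2\rangle&&\text{if }w,t\in I,\\
 v&\in\langle p_3\rangle&&\text{if }w,s\in I,\\
 v&=0&&\text{if }w,p_1\in I.
\end{aligned}
\end{equation}
Put $\epsilon(I)=1$ if $w\in I$, and $\epsilon(I)=2$ otherwise.  We write sets
of labels as words.  A profile $g$ is \emph{critical} if
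\begin{equation}\label{eq:profile}
 g(I)=\dim V(I)+\kappa(I)+\epsilon(I)\bigl(3-|I\cap\cP|\bigr)
\end{equation}
whenever $I\cap\cP$ is independent, and in addition
\begin{gather}
 g(st\ell_e)=2,\quad g(wst\ell_e)=1\quad\text{for every edge }e,
 \label{eq:lines}\\
 g(stp_1p_2p_3)=g(wstp_1p_2p_3)=1,\label{eq:seventh}\\
 g(wq_iq_jp_2p_3)=0\quad\text{for }ij\in E_1.\label{eq:twist}
\end{gather}
These conditions are invariant under the \emph{mirror} exchange
\[
 q_2\leftrightarrow q_3,\qquad p_2\leftrightarrow p_3,\qquad
 s\leftrightarrow t .
\]
They are also invariant under the four permutations of the $q_i$ that preserve
each matching.  Table~\ref{tab:profile} lists the instances of
\eqref{eq:profile} that we use.

\begin{table}[!t]
\centering
\caption{Values of \eqref{eq:profile}, up to the mirror exchange.  Here
$q,q',q''$ are distinct points among the $q_i$.  In addition,
$g(wstI)=3-|I|$ for independent $I\subseteq\cP$.}
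\label{tab:profile}
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lr@{\qquad}lr@{\qquad}lr}
\toprule
$I$&$g$&$I$&$g$&$I$&$g$\\
\midrule
$\varnothing$&15&$wp_1$&2&$wtp_2$&3\\
$q$&8&$sp_1$&7&$wtp_3$&2\\
$p_1$&9&$stp_1$&5&$qp_2$&4\\
$w$&8&$stp_2$&4&$sqp_2$&2\\
$s$&11&$stp_2p_3$&2&$tqp_2$&3\\
$st$&7&$stqq'$&2&$wqp_2$&2\\
$ws$&4&$stqq'q''$&0&$wtqp_2$&1\\
$qq'$&3&$sp_1p_3$&4&$stqp_2$&2\\
$sq$&6&$stp_1p_3$&2&$tqp_1p_2$&1\\
$wq$&4&$sqp_1p_3$&1&$stqp_1p_2$&0\\
$wsq$&2&&&&\\
\midrule
\multicolumn{6}{l}{$g(sq_iq_j)=2$ for $ij\notin E_2$;\quad
$g(wq_iq_j)=1$ for $ij\notin E_1$;}\\
\multicolumn{6}{l}{$g(wq_iq_j)=2$ and $g(wq_iq_jp_2)=1$ for $ij\in E_1$.}\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Ten-variable Abelian obstruction]\label{thm:obstruction}
No vector in $\Abl_{10}$ has a critical profile.
\end{theorem}
\begin{proof}
Suppose one does, and pass to its limit lattice.  Put
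\[
 W=A_w,\quad S=A_s,\quad T=A_t,\quad J=ST,\quad Z=WST .
\]
Steps 1--4 identify the elements $D_m(W)$.  Steps 5 and 6 show that doubling
maps $W$ into $Z$.  Step 7 then applies the two laws.

We begin with three direct consequences of the profile.  First, counting gives
\begin{equation}\label{eq:spans}
 S+T=W+S=W+T=W+P_1=A .
\end{equation}
Second, $Z$ is a quadrangle of scale one, so Lemma~\ref{lem:quadrangle}(c) and
\eqref{eq:seventh} give $2Z=0$.  Third, the argument for
Lemma~\ref{lem:quadrangle}(a), with \eqref{eq:lines}, gives
\begin{equation}\label{eq:J}
 C_1(J)\le P_1,\qquad JP_m=C_m(J)\quad(m=2,3).
\end{equation}

\step{Step 1: each pair among $w,s,t$ certifies two lines.}
We claim that
\begin{equation}\label{eq:pairs}
\begin{aligned}
 J&=(S_i+S_j)(T_i+T_j)&&(ij\in E_1),\\
 WT&=(W_i+W_j)(T_i+T_j)&&(ij\in E_2),\\
 WS&=(W_i+W_j)(S_i+S_j)&&(ij\in E_3).
\end{aligned}
\end{equation}
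In each line the right side lies in the left side.  Its two factors lie in
$Q_i+Q_j$, and $d(Q_i+Q_j)=8+8-3=13$.  For the edges indicated, a factor built
from $S$ or $T$ has $d=6+6-2=10$, and a factor built from $W$ has
$d=4+4-1=7$.  So the right sides have $d$ at least $7$, $4$, and $4$.  These
are the values on the left.

\step{Step 2: $P_1+J\le Q_i+Q_j$ for $ij\in E_1$.}
Step 1 covers $J$.  Put $M=SP_1P_3$.  Then $d(M)=4$, $d(MJ)=2$,
$d(M_i)=d(M_j)=1$, and $M_iJ=M_jJ=0$.  By \eqref{eq:J},
$MJ\le C_3(J)\le J_i+J_j$.  Also $S_{ij}=J_{ij}$, since both have $d=2$.  The
modular law gives
\[
 M_i(M_j+MJ)\le S_i(S_j+J_i)=S_{ij}+J_i\le J,
\]
so the left side is $0$.  Therefore $M=M_i+M_j+MJ\le Q_i+Q_j$.  Next,
$SP_1=M+JP_1$ $(4+5-2)$, so $SP_1\le Q_i+Q_j$.  The mirror argument gives the
same for $TP_1$.  Finally, $P_1=SP_1+TP_1$ $(7+7-5)$.

\step{Step 3: spanning, and the element $D_1(W)$.}
We claim that
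\begin{equation}\label{eq:step3}
 A=\sum_iQ_i,\qquad W=\sum_iW_i,\qquad W(P_1+J)\le D_1(W).
\end{equation}
We have $Q_i=W_i+S_i$ $(4+6-2)$.  By \eqref{eq:spans} and Step 2,
$A=W+\sum_iS_i$.  Intersecting with $S$ and using \eqref{eq:pairs} gives
$S=WS+\sum_iS_i=\sum_iS_i$.  Likewise $T=\sum_iT_i$, and so
$A=S+T=\sum_iQ_i$.  It follows that $A=S+\sum_iW_i$.  Intersecting with $W$
gives $W=WS+\sum_iW_i=\sum_iW_i$.

Now let $ij\in E_1$.  Since $W+Q_i+Q_j=A$, the element $W(Q_i+Q_j)$ has
$d=8+13-15=6$.  It contains $W_i+W_j$, which has $d=4+4-2=6$, so the two are
equal.  Step 2 now gives the last claim in \eqref{eq:step3}.

\step{Step 4: the elements $D_2(W)$ and $D_3(W)$.}
Put $K=Z+W_{14}+W_{23}$.  We claim that
\begin{equation}\label{eq:step4}
 2K=0,\qquad D_m(W)\le Z+WP_m\quad(m=2,3).
\end{equation}
For $e\in E_1$ and $m=2,3$ we have $W_e=Z_e+W_eP_m$ $(1+1-0)$.  Hence
$K\le Z+WP_m$.  Since $2Z=0$, we also get $2W_e\le W_eP_2P_3$, and this is $0$
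by \eqref{eq:twist}.  Thus $2K=0$.

Using $Z=Z_1+Z_2$ and $W_{12}=Z_{12}$, we find
\[
 W_{14}(W_{23}+Z)\le W_1(W_2+Z_1)=W_{12}+Z_1\le Z .
\]
As $d(W_{23}+Z)=4$ and $d(Z_{14})=1$, this gives $d(K)=5$.  Next,
$WTP_3=ZP_3$ because both have $d=2$.  So
\[
 Z\le KWT\le WT(Z+WP_3)=Z+WTP_3=Z,
\]
and $d(K+WT)=5+4-3=6$.

For $ij\in E_2$, the sum $W_i+W_j$ contains $K$ by definition of $K$ and
Lemma~\ref{lem:quadrangle}(a), and it contains $WT$ by \eqref{eq:pairs}.  Since
$W=\sum_iW_i$, we have $d(D_2(W))=7+7-8=6$.  Therefore $D_2(W)=K+WT$.  Finally,
$WT=Z+WTP_2$ $(3+3-2)$, which proves the claim for $m=2$.  The mirror argument
proves it for $m=3$, and also shows $d(D_3(W))=6$.

\step{Step 5: $2A\le P_1+J$.}
Fix $i$, and let $e$ be the edge of $E_1$ that contains $i$.  Four counts give
\begin{align*}
 Q_i&=S_i+Q_iP_2&&(6+4-2),\\
 Q_iP_2&=T_iP_2+W_iP_2&&(3+2-1),\\
 T_iP_2&=J_iP_2+T_iP_1P_2&&(2+1-0),\\
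 W_iP_2&=Z_iP_2+W_eP_2&&(1+1-0).
\end{align*}
So $Q_i\le S+P_1+K$, and $A=S+P_1+K$ by \eqref{eq:step3}.  Since $2K=0$, we get
$2A\le S+P_1$.  By the mirror argument, $2A\le T+P_1$.  Each of $S+P_1$ and
$T+P_1$ has $d=13$, and their sum is $A$.  Their intersection therefore has
$d=11=d(P_1+J)$, so it equals $P_1+J$.

\step{Step 6: $2W_i\le Z_i$ for every $i$.}
By symmetry take $i=1$.  Step 5 and \eqref{eq:step3} give
$2W_1\le W_1(W_2+W_3)$, so it suffices to show that this intersection is
$Z_1$.  From \eqref{eq:step4} and $Z=Z_3+ZP_3$,
\[
 W_3\,D_3(W)\le W_3(Z_3+WP_3)=Z_3+W_3P_3,
\]
and the right side has $d=2+2-1=3$.  Thus
\[
 d\bigl(W_3+D_3(W)\bigr)\ge4+6-3=d(W_3+W_4).
\]
It follows that $W_4\le W_3+D_3(W)\le W_1+W_2+W_3$, and so
$W=W_1+W_2+W_3$.  Hence $W_1(W_2+W_3)$ has $d=4+6-8=2$.  It contains $Z_1$,
because $Z=Z_2+Z_3$, and so it equals $Z_1$.

\step{Step 7: the contradiction.}
By Step 6 and \eqref{eq:step3}, $2W\le Z$.  With \eqref{eq:step4} and $2Z=0$,
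this gives
\[
 2D_m(W)\le ZP_m=C_m(Z)\qquad(m=2,3).
\]
Lemma~\ref{lem:lifting}(d), applied to the quadruples $(W_i)$ and $(Z_i)$, now
gives $2D_1(W)\le C_1(Z)\le P_1$.  By \eqref{eq:spans}, the modular law, and
\eqref{eq:step3},
\[
 J\le P_1+W(P_1+J)\le P_1+D_1(W).
\]
Hence $2J\le P_1$.  Then \eqref{eq:fano1} and \eqref{eq:J} yield
\[
 JP_2P_3\le C_1(J)+2J\le P_1 .
\]
But $d(JP_2P_3)=2$, while $d(JP_1P_2P_3)=1$ by \eqref{eq:seventh}.
\end{proof}

\section{A Homomorphic Vector with a Critical Profile}\label{sec:witness}
\subsection{The group}
Define a bilinear map $\beta:\Ftwo^3\times\Ftwo^3\to\Ftwo^3$ by
\[
 \beta(v,v')=(v_2v_3',\ v_3v_1'+v_3v_3',\ v_1v_2').
\]
Then $\beta(v,v')+\beta(v',v)$ is the cross product $v\times v'$.  For a point
$y$,
\begin{equation}\label{eq:cubic}
 y\cdot\beta(y,y)=(1+y_1)y_2y_3=
 \begin{cases}1&\text{if }y=p_1,\\0&\text{otherwise.}\end{cases}
\end{equation}
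Let $G$ be the set of triples $(v,x,k)\in\Ftwo^3\times\Zfour^3\times\Ftwo^6$,
where the coordinates $k_e$ are indexed by the edges, with product
\[
 (v,x,k)(v',x',k')=\bigl(v+v',\,x+x'+2\beta(v,v'),\,k+k'\bigr).
\]
Here the factor $2$ denotes the embedding of $\Ftwo$ in $\Zfour$.  Bilinearity
of $\beta$ makes $G$ a group, of order $2^{15}$.  The commutator of the two
elements displayed is the central element
\begin{equation}\label{eq:commutator}
  \bigl(0,\,2(v\times v'),\,0\bigr),
\end{equation}
so $G$ has class two.

\subsection{The ten normal subgroups}
In expressions $y\cdot x$ with $x\in\Zfour^3$, read the point $y$ as an integer
vector with entries $0$ and $1$.  For $y\in\cP$, let $N_y$ consist of the
elements $(v,x,k)$ such that
\[
 v\in\langle y\rangle,\qquad k_e=0\text{ if $y$ holds $e$},\qquad
 y\cdot x=\tau_y,
\]
where $\tau_y\in\Zfour$ is given by
\[
 \tau_y=\begin{cases}
  1&\text{if }y=p_1\text{ and }v=p_1,\\
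  2(k_{14}+k_{23})&\text{if }y=p_2,\\
  0&\text{otherwise.}
 \end{cases}
\]
When two elements of $N_y$ are multiplied, the term $2\beta$ is nonzero only
if $v=v'=y$.  By \eqref{eq:cubic}, it then contributes $0$ to $y\cdot x$ if
$y\ne p_1$.  If $y=p_1$ it contributes $2$, and $1+1+2=0$ in $\Zfour$.  So
$N_y$ is a subgroup.  It is normal by \eqref{eq:commutator}, because
$y\cdot(y\times v')=0$.

Let $u_e$ be the nonzero linear form on $\Ftwo^3$ that vanishes on $\ell_e$.
The other three subgroups are defined by
\begin{align*}
 N_w:&\quad k_e=0\ \ (e\in E_2\cup E_3),\qquad x\in2\Zfour^3;\\
 N_s:&\quad k_e=0\ \ (e\in E_1),\qquad k_e=u_e(v)\ \ (e\in E_3);\\
 N_t:&\quad k_e=u_e(v)\ \ (e\in E_1\cup E_2).
\end{align*}
They are kernels of homomorphisms to elementary Abelian groups, and hence
normal.

\subsection{The orders of the intersections}
\begin{proposition}\label{prop:critical}
The subgroups $(N_z)_{z\in\Omega}$ have trivial intersection, and the profile
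$g(I)=\log|N_I|$ is critical.
\end{proposition}
\begin{proof}
Consider first the conditions that $N_I$ places on $(v,k)$.  A label that holds
$e$ prescribes either $k_e=0$ or $k_e=u_e(v)$.  If a point of $I$ holds $e$,
then $u_e(v)=0$ and the two prescriptions agree.  Any two of $w,s,t$ hold
exactly one matching $E_m$ in common, and on it they make different
prescriptions.  These are compatible exactly when $u_e(v)=0$ for both
$e\in E_m$, that is, when $v\in\langle p_m\rangle$.  We obtain the first four
conditions in \eqref{eq:V}.  For each such $v$ the held coordinates of $k$ are
determined, and the other $\kappa(I)$ coordinates are free.

Suppose that $I$ contains $j$ points and that they are independent.  Then the
$j$ equations $y\cdot x=\tau_y$ have $4^{3-j}$ solutions for every right side.
If $w\in I$, then $x$ must be even.  There are $2^{3-j}$ even solutions if
every $\tau_y$ is even, and none otherwise.  An odd $\tau_y$ occurs only when
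$y=v=p_1$, which accounts for the last condition in \eqref{eq:V}.  This proves
\eqref{eq:profile}.  In particular $N_{q_1q_2q_3}$ is trivial.

If $I$ contains $s$, $t$, and at least two points, then $v=0$ and $k=0$, and
only the equations $y\cdot x=0$ remain.  On a line $\ell_e$, one of the three
integer vectors is the sum of the other two.  So there are four solutions, two
of them even, which gives \eqref{eq:lines}.  For $p_1,p_2,p_3$ the solutions
are $0$ and $(2,2,2)$, which gives \eqref{eq:seventh}.

Finally let $I=\{w,q_i,q_j,p_2,p_3\}$ with $E_1=\{ij,e\}$.  Then $v=0$, and
$k_e$ is the only coordinate of $k$ that is not held.  The equations of the
independent points $q_i,q_j,p_3$ force $x=0$.  The equation of $p_2$ then
forces $k_e=0$.  This proves \eqref{eq:twist}.
\end{proof}

The entropy vector of $(N_z)_{z\in\Omega}$ lies in $\Hom_{10}$.  By
Proposition~\ref{prop:critical} and Theorem~\ref{thm:obstruction}, it does not
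lie in $\Abl_{10}$.  This proves Theorem~\ref{thm:main}.

Equation \eqref{eq:cubic} shows where noncommutativity enters.  The square of
$(y,0,0)$ belongs to $N_y$ for six of the seven points but not for $p_1$.  The
doubling law rules out this pattern in an Abelian group.

\section{An Abelian Vector That Is Not Mixed-Linear}\label{sec:mixed}
Let $\Omega=\cP\cup\{z,z'\}$.  In $R=\Zfour^3$ take the nine subgroups
\begin{gather*}
 R_y=\{x:y\cdot x=0\}\qquad(y\in\cP),\\
 R_z=2R,\qquad R_{z'}=2R+\langle(1,1,1)\rangle .
\end{gather*}
Their intersection is trivial.  Suppose that their entropy vector lies in
$\MixL_9$, and form its limit lattice from groups of squarefree exponent.  In
such a group $2x$ has odd order for every $x$, so
\begin{equation}\label{eq:squarefree}
  2(2A)=2A .
\end{equation}

Put $Z=A_z$ and $Z'=A_{z'}$.  The solution counts in the proof of
Proposition~\ref{prop:critical} show that $A$ and $Z$ are quadrangles of scales
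two and one, and that
\[
 d(P_1P_2P_3)=d(ZP_1P_2P_3)=1 .
\]
Lemma~\ref{lem:quadrangle}(c) gives $2Z=0$.

We next show that $2A\le Z$.  The map $x\mapsto p_m\cdot x$ sends $R_{z'}$ onto
$\{0,2\}$.  Hence $d(Z')=4$ and $d(Z'P_m)=3$.  Also $d(ZZ')=3$, so $Z\le Z'$.
It follows that $Z'=Z+Z'P_m$ $(3+3-2)$, and so $Z'\le Z+P_m$ for every $m$.

Let $\{a,b,c\}=\{1,2,3\}$.  The elements $Z+P_b$ and $Z+P_c$ have $d=5$ and sum
$A$.  Their intersection has $d=4$ and therefore equals $Z'$.  Thus
\[
 P_bP_c\le Z'\le Z+P_a .
\]
For $e\in E_c$ we have $Z=Z_e+ZP_a$, and Lemma~\ref{lem:quadrangle}(b) gives
\[
 2A_e\le A_e(P_a+Z_e)=A_eP_a+Z_e=Z_e .
\]
Summing over the edges, we get $2A\le Z$.

Now $2(2A)\le2Z=0$, so $2A=0$ by \eqref{eq:squarefree}.  Then \eqref{eq:fano1}
gives $P_2P_3\le P_1$.  This is impossible, since $d(P_2P_3)=2$ and
$d(P_1P_2P_3)=1$.  Theorem~\ref{thm:mixed} follows.

\section{Conclusion}\label{sec:conclusion}
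We have shown that
\[
 \MixL_n\subsetneq\Abl_n\subsetneq\Hom_n\subsetneq\AEnt
 \qquad(n\ge10),
\]
and that the first inclusion is already strict for $n=9$.

Because the cones are closed and convex, Theorem~\ref{thm:main} yields a linear
inequality in ten variables that holds for all Abelian tuples and fails for a
homomorphic one.  As observed in \cite{Khazaei}, such an inequality cannot be
derived from Shannon inequalities and common-information extensions.
Similarly, Theorem~\ref{thm:mixed} yields a linear rank inequality in nine
variables that holds over every finite field and fails for subgroups of
$\Zfour^3$.  Our proofs establish the existence of these inequalities but do
not list their coefficients.

The exact thresholds in \eqref{eq:bounds} remain open.  Our construction uses
seven variables for the Fano plane and one pair of further variables for each
of the three matchings, so going below ten appears to need a different
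configuration.  Raising the lower bounds would require a new argument at six
variables, where the linear rank cone is not known \cite{DoughertySix}.  The
operational questions raised in \cite{Khazaei}, for a fixed access structure or
a fixed network, are not settled here.

\end{document}
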